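\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Searching for X17 in $\gamma\,{}^{12}\mathrm{C}\to e^+e^-\,{}^{12}\mathrm{C}^*$ at the giant dipole resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dilepton photoproduction on a tagged neutron in the deuteron has been proposed as a direct search for X17, but its projected reach is not competitive for a vector or scalar boson. We show that nuclear Raman scattering, $\gamma\,{}^{12}\mathrm{C}\to e^+e^-\,{}^{12}\mathrm{C}^*(4.44)$, is far more sensitive in these two cases. In the dipole limit the signal follows from measured photon scattering without a nuclear model. We derive the Bethe-Heitler background in closed form and, at a beam energy of 23.5 MeV, bound it by 11\% of the virtual Compton background at every production angle. For a protophobic vector X17 the signal-to-background ratio is almost three times that of a free neutron at backward angles, and the same significance needs about $10^3$ times less luminosity. The elastic channel requires no tag, and the optical theorem gives it a gain of about 200 at $180^\circ$. The ATOMKI ${}^{12}$C result implies a signal-to-background ratio of 1.7 in a 0.1 MeV mass bin.
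\end{abstract}

\maketitle

Many extensions of the Standard Model contain feebly coupled bosons with masses of tens of MeV. Their couplings to electrons and protons are tightly constrained. The coupling to the neutron is harder to isolate, since there is no dense target of free neutrons.

This coupling is central to the anomalies reported by the ATOMKI collaboration in the $e^+e^-$ decays of excited ${}^8$Be, ${}^4$He and ${}^{12}$C \cite{Be,He,C}. They have been attributed to a boson of mass 17 MeV, X17, which as a vector must couple mainly to neutrons \cite{Feng}. The question remains open. MEG II found no significant signal \cite{MEG}, PADME has reported an excess near the same mass \cite{PADME}, and both nuclear theory \cite{ZM} and meson decays \cite{HP} put the vector interpretation under strain. A test of the nucleon couplings in a different reaction is therefore valuable.

Backens and Vanderhaeghen suggested $\gamma n\to e^+e^-n$ for this purpose \cite{BV}. Mommers and Vanderhaeghen turned the idea into a proposal for $\gamma D\to e^+e^-pn$ with a tagged neutron, and found a visible signal in the plane-wave impulse approximation \cite{MV1}. Their later study of the reach \cite{MV2} found competitive limits for pseudoscalar and axial-vector bosons, but not for vectors or scalars. The obstacle is the rate. A neutron has little Bethe-Heitler background because it is neutral, but for the same reason it hardly absorbs the beam photon. The most recent projections for MAGIX at MESA \cite{PV} concern the electron coupling.

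In this work we separate these two roles of the target. The photon is absorbed by the giant dipole resonance of ${}^{12}$C, which supplies the rate. The Bethe-Heitler process is suppressed by requiring the nucleus to end in its $2^+$ state, tagged by the 4.44 MeV decay photon. Several ingredients are known. The proportionality between dipole emission of a vector boson and of a photon has been used for nuclear decays and proton capture \cite{ZM,BT,Koz}. X17 has been sought in a giant resonance populated by protons \cite{GDR}, and the use of electron or tagged-photon beams has been raised qualitatively \cite{ARIEL}. Our contribution is the Raman channel, the signal and background for it and for the elastic channel, and the resulting sensitivity.

We first fix the kinematics. The reaction is
\begin{equation}
\gamma(\omega,\mathbf q)\;{}^{12}\mathrm C(0^+)\to e^+e^-(\omega',\mathbf q')\;{}^{12}\mathrm C(f),
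\end{equation}
where $f$ is the ground state or the $2^+$ state at $E_f=4.439$ MeV. The recoil energy is below 0.1 MeV and is neglected, so $\omega'=\omega-E_f$. The pair has mass $m$, velocity $v=|\mathbf q'|/\omega'$ and polar angle $\theta$ relative to the beam. The nucleus receives the momentum $\bm\Delta=\mathbf q-\mathbf q'$, and we write $Q^2=\Delta^2-E_f^2$. The beam is unpolarized, and we sum over the final spin projection $M$. For $\omega=23.5$ MeV and $m\approx17$ MeV no other nuclear final state is open.

A vector boson couples through $\mathcal L=-eX_\mu J_X^\mu$, with charges $\varepsilon_p$ and $\varepsilon_n$ for the nucleons. For $u$ and $d$ quarks its current can be written as
\begin{equation}
J_X^\mu=\varepsilon_VJ_{\rm em}^\mu+\varepsilon_nJ_B^\mu,\qquad \varepsilon_V=\varepsilon_p-\varepsilon_n,
\label{eq:current}
\end{equation}
where $J_B$ is the baryon current. Both $J_X$ and $J_{\rm em}$ are conserved. The nuclear Hamiltonian, including exchange currents and contact terms, is thus invariant under separate gauge transformations of the photon and $X$ fields.

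At long wavelengths the two vector potentials are uniform over the nucleus and can be gauged away. This leaves the coupling of the electric fields $\mathbf E$ and $\mathbf E_X$ to the dipole moments, which we take to be those of point nucleons \cite{Siegert}. Let $\mathbf R$ be the center of mass and $\mathbf D=\sum_{\rm protons}(\mathbf r_a-\mathbf R)$. The baryon density has no dipole moment about $\mathbf R$, so
\begin{align}
H_{\rm int}={}&-e\,\mathbf D\cdot(\mathbf E+\varepsilon_V\mathbf E_X)\nonumber\\
&-e\,\mathbf R\cdot\left[Z\,\mathbf E+(Z\varepsilon_V+A\varepsilon_n)\mathbf E_X\right].
\label{eq:H}
\end{align}

The second line cannot change the internal state. Terms with one $\mathbf R$ and one $\mathbf D$ vanish by parity. Second-order perturbation theory then gives, for photon scattering, the tensor
\begin{align}
\chi_{ij}={}&\alpha\sum_n\bigg[\frac{\langle f|D_i|n\rangle\langle n|D_j|0\rangle}{E_n-\omega-i0}
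+\frac{\langle f|D_j|n\rangle\langle n|D_i|0\rangle}{E_n+\omega'}\bigg]\nonumber\\
&-\frac{Z^2\alpha}{M_A\omega^2}\,\delta_{ij}\delta_{f0},
\end{align}
where $M_A$ is the nuclear mass. For $X$ production it gives
\begin{equation}
\chi^X_{ij}=\varepsilon_V\chi_{ij}-\varepsilon_n\frac{AZ\alpha}{M_A\omega^2}\,\delta_{ij}\delta_{f0}.
\label{eq:chiX}
\end{equation}
The sum runs over exact nuclear states, including the continuum. We will not need to evaluate it.

For an $X$ with polarization $\epsilon^\mu$ one has $\mathbf E_X\propto\omega'\bm\epsilon-\mathbf q'\epsilon^0$. Summing over the three polarizations gives $\omega'^2\delta_{ik}-q'_iq'_k$, and hence
\begin{equation}
\frac{d\sigma_X}{d\Omega}=\omega|\mathbf q'|\,(\omega'^2\delta_{ik}-q'_iq'_k)\sum_M\chi^X_{ij}\chi^{X*}_{kl}P_{jl},
\label{eq:master}
\end{equation}
with $P_{jl}=(\delta_{jl}-\hat q_j\hat q_l)/2$. For $v=1$ and $\chi^X\to\chi$ this is the Kramers-Heisenberg formula.

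For the $2^+$ state $\chi_{ij}$ is symmetric and traceless. Rotational invariance then requires
\begin{equation}
\sum_M\chi_{ij}\chi^*_{kl}\propto\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\tfrac13\delta_{ij}\delta_{kl}.
\label{eq:proj}
\end{equation}
Contracting the right side with $P_{jl}$ gives $(7\delta_{ik}-\hat q_i\hat q_k)/12$. At a given $\omega$ the tensor $\chi$ is the same for a photon and for $X$, so that
\begin{equation}
\frac{d\sigma_X}{d\Omega}\bigg|_{2^+}=\varepsilon_V^2\,v\,\frac{20-7v^2+v^2\cos^2\theta}{13}\,\sigma_{90}.
\label{eq:raman}
\end{equation}
Here $\sigma_{90}$ is the differential cross section for real-photon Raman scattering at $90^\circ$. Setting $v=\varepsilon_V=1$ recovers the known $13+\cos^2\theta$ distribution \cite{FH}, whose integral is $(160\pi/39)\sigma_{90}$.

For a scalar with $\mathcal L=X\sum_Ng_N\bar NN$ we keep the one-body coupling at leading nonrelativistic order. Then $e\varepsilon_V\mathbf E_X$ is replaced by $g_V\bm\nabla X$, with $g_V=g_p-g_n$. The polarization sum becomes $q'_iq'_k$, and
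\begin{equation}
\frac{d\sigma_X}{d\Omega}\bigg|^{\rm scalar}_{2^+}=\frac{g_V^2}{e^2}\,v^3\,\frac{7-\cos^2\theta}{13}\,\sigma_{90}.
\label{eq:scalar}
\end{equation}

In the elastic channel $\omega^2\chi_{ij}=F\delta_{ij}$, where $F$ is the forward Compton amplitude. The last term of Eq.~\eqref{eq:chiX} is real, while $\mathrm{Im}\,F=\omega\sigma_{\rm abs}/4\pi$ by the optical theorem. For any vector couplings, therefore,
\begin{equation}
\frac{d\sigma_X}{d\Omega}\bigg|_{0^+}\ge\varepsilon_V^2\,v\left(1-\frac{v^2}{2}\sin^2\theta\right)\left(\frac{\omega\sigma_{\rm abs}}{4\pi}\right)^2.
\label{eq:elastic}
\end{equation}

The QED background consists of virtual Compton scattering and the Bethe-Heitler process. Their interference is odd under exchange of the lepton momenta and vanishes for a charge-symmetric selection.

In the Raman channel the Compton amplitude differs from the vector signal only through the couplings and the propagator. We assume prompt decay through a vector coupling $e\varepsilon_e$, with branching fraction $\mathcal B$ and total width $\Gamma=\alpha\varepsilon_e^2m_X/3\mathcal B$. Integrated over $m^2$, the signal carries the factor $\pi\varepsilon_e^2\varepsilon_V^2/m_X\Gamma$. The Compton term carries $2\delta m/m_X^3$ in a bin of width $\delta m$. Their interference is negligible for a narrow peak. For every configuration of the leptons we find
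\begin{equation}
\frac{\text{signal}}{\text{Compton}}=\frac{\varepsilon_V^2\mathcal B}{\xi},\qquad \xi=\frac{2\alpha}{3\pi}\frac{\delta m}{m_X}.
\label{eq:ratio}
\end{equation}
This has the form of the dark-photon relation of Ref.~\cite{BEST}. Following Ref.~\cite{MV1} we take $m_X=17.02$ MeV and $\delta m=0.1$ MeV, so $\xi=9.1\times10^{-6}$.

Equation~\eqref{eq:ratio} is more accurate than the dipole limit itself. By Eq.~\eqref{eq:current}, the full amplitude is $\varepsilon_V$ times the full Compton amplitude, plus $\varepsilon_n$ times an amplitude with one baryon current. Exchange currents, rescattering and retardation in the first term cancel in the ratio. Between isospin-zero states the second term is isoscalar at both vertices and has no electric dipole part. Its natural size is the ratio of the isoscalar quadrupole and dipole sum rules, $\omega^2\langle r^2\rangle/6\approx0.013$. We thus estimate a correction of a few percent in amplitude when $|\varepsilon_n|\sim|\varepsilon_V|$.

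We turn to the Bethe-Heitler process, which we treat in the Born approximation \cite{DW} and integrate over all lepton directions in the pair frame. The lepton tensor is then diagonal in the helicity of the exchanged photon. Its entries are $2(m^2+Q^2)\sigma_{T,L}$, where $\sigma_{T,L}=4\pi\alpha^2t_{T,L}/(m^2+Q^2)$ are the cross sections for $\gamma\gamma^*\to e^+e^-$. For $m\gg m_e$ they are given by \cite{Budnev}
\begin{equation}
t_T=(1-2u)\ell-1+4u,\qquad t_L=4u,
\end{equation}
with $\ell=\ln(m^2/m_e^2)$ and $u=m^2Q^2/(m^2+Q^2)^2\le\frac14$.

Multiplying by the flux factor $1/2\omega$, the exchange factor $4\pi\alpha/Q^4$ and the phase space $|\mathbf q'|\,d\Omega\,dm^2/16\pi^3$, we obtain
\begin{equation}
\frac{d\sigma_{\rm BH}}{dm^2d\Omega}=\frac{\alpha^3|\mathbf q'|}{\pi\omega Q^4}\,(H_Tt_T+H_Lt_L).
\label{eq:BH}
\end{equation}
In terms of the nuclear current $J^\mu$, and with $\nu=(m^2+Q^2)/2$, the longitudinal and transverse projections are
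\begin{equation}
H_L=\frac{Q^2}{\nu^2}\sum_M|q\cdot J|^2,\qquad H_T=H_L-\sum_MJ\cdot J^*.
\end{equation}

To evaluate them, split $\mathbf q$ into components along and across $\bm\Delta$. Then $\nu=q_\parallel\Delta-\omega E_f$, which implies
\begin{equation}
(\omega\Delta-q_\parallel E_f)^2=\nu^2(1+y),\qquad y=\frac{Q^2q_\perp^2}{\nu^2},
\label{eq:y}
\end{equation}
where $q_\perp=\omega|\mathbf q'|\sin\theta/\Delta$. For the ground state, treated as a point charge, $J^\mu=(Z,\mathbf 0)$ and
\begin{equation}
H_L=Z^2(1+y),\qquad H_T=Z^2y.
\label{eq:Hel}
\end{equation}

For the $2^+$ state, rotational invariance and current conservation fix the current at lowest order in $\Delta$:
\begin{equation}
J^0=-\tfrac12S_{ij}\Delta_i\Delta_j,\qquad J_i=-\tfrac12E_fS_{ij}\Delta_j.
\end{equation}
The traceless transition quadrupole tensor $S_{ij}$ obeys Eq.~\eqref{eq:proj} with proportionality constant $6C$, where $C=4\pi B(E2\!\uparrow)/225$ and $B(E2\!\uparrow)$ is in units of $e^2$. It follows that $\sum_M|J^0|^2=C\Delta^4$ and $J_\parallel=E_fJ^0/\Delta$. Each transverse component contributes $\frac34CE_f^2\Delta^2$, and the cross terms vanish in the sum over $M$. With Eq.~\eqref{eq:y} this yields
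\begin{align}
H_L&=C\Delta^2\left[Q^2+y\left(Q^2+\tfrac34E_f^2\right)\right],\nonumber\\
H_T&=C\Delta^2\left[\tfrac32E_f^2+y\left(Q^2+\tfrac34E_f^2\right)\right].
\label{eq:Hin}
\end{align}
The Coulomb pole in Eq.~\eqref{eq:BH} is cancelled. In effect, $Z/\Delta^2\sim200$ fm$^2$ is replaced by $\sqrt C\approx1.5$ fm$^2$.

To compare channels, we write the signal per solid angle as $\varepsilon_V^2\mathcal B\,s$ and the background per solid angle in one bin as $\xi b$. Here $b=b_C+b_{\rm BH}$, and $b_{\rm BH}$ is Eq.~\eqref{eq:BH} multiplied by $3\pi m^2/\alpha$. In the Raman channel $b_C=s$.

The Bethe-Heitler term can now be bounded at all angles. The vectors $\mathbf q$ and $\mathbf q'$ have the same component across $\bm\Delta$, and $\nu^2\ge m^2Q^2$, so $y\le|\mathbf q'|^2/m^2$. Also $t_L\le1$, and $t_T\le t_T+t_L\le\ell-1$ for $\ell\ge4$. Inserting these inequalities into Eqs.~\eqref{eq:BH} and \eqref{eq:Hin} gives
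\begin{align}
b_{\rm BH}^{2^+}\le{}&3\alpha^2m^2C\,\frac{|\mathbf q'|}{\omega}(1+\eta)\nonumber\\
&\times\left\{1+(\ell-1)\left[\frac{3\eta}{2}+\left(1+\frac{3\eta}{4}\right)\frac{|\mathbf q'|^2}{m^2}\right]\right\},
\label{eq:bound}
\end{align}
where $\eta=E_f^2/[(\omega-|\mathbf q'|)^2-E_f^2]$ is the largest value of $E_f^2/Q^2$.

All nuclear input is taken from experiment. Dodge \textit{et al.} \cite{Dodge} measured photon scattering on ${}^{12}$C at $\omega=23.5$ MeV, the peak of the resonance, where $\mathrm{Re}\,F$ vanishes. They report
\begin{equation}
\sigma_{\rm abs}=19.7(4)\ \text{mb},\qquad \Gamma_{4.4}/\Gamma_0=0.23(7).
\end{equation}
Later data indicate that most of the quadrupole strength lies well above this energy \cite{Wright}. We obtain $|F|^2=3.49$ $\mu$b, an elastic cross section $8\pi|F|^2/3=29.2$ $\mu$b, and
\begin{equation}
\sigma_{90}=0.52(16)\ \mu\text{b/sr}.
\end{equation}
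Reading the branching ratio as a ratio at $90^\circ$ would give 0.40 $\mu$b/sr, within this error.

We further use $B(E2\!\uparrow)=39.7\,e^2$fm$^4$ \cite{BE2}, so $C=2.22$ fm$^4$. In the Raman channel $|\mathbf q'|=8.58$ MeV, $v=0.450$, $\ell=7.01$ and $\eta=0.097$. For the central inputs, Eq.~\eqref{eq:raman} gives $s\ge335$ nb/sr and Eq.~\eqref{eq:bound} gives $b_{\rm BH}\le37$ nb/sr. The Bethe-Heitler term is thus at most 11\% of the Compton term.

As a benchmark we take a free neutron, with the Dirac coupling, background model and 105 MeV beam of Ref.~\cite{MV1}. We evaluate it at $180^\circ$, close to the optimum found there. We ignore its Bethe-Heitler background and the loss from selecting the quasi-free peak, both of which favor the neutron.

Up to corrections of order $\omega/m_N$ and $m_X^2/\omega^2$, the backward amplitude is $f_0\,\bm\epsilon'^*\!\cdot\bm\epsilon+if_1\,\bm\sigma\cdot(\bm\epsilon'^*\!\times\bm\epsilon)$. For vertices with charges $e_{1,2}$ and anomalous moments $\kappa_{1,2}$, the low-energy theorem \cite{Low} gives $f_0=-\alpha e_1e_2/m_N$ and
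\begin{equation}
f_1=\frac{\alpha\omega}{2m_N^2}\left[2e_1e_2+2e_1\kappa_2+2e_2\kappa_1+\kappa_1\kappa_2\right].
\end{equation}
For the signal $(e_1,\kappa_1)=(0,\kappa_n)$ and $(e_2,\kappa_2)=(\varepsilon_n,0)$. For the background we add the polarizabilities and the $\pi^0$ pole \cite{Hemmert}. Then
\begin{align}
s_n&=\left(\frac{\alpha\omega\kappa_n}{m_N^2}\right)^2,\\
b_n&=(\alpha_E-\beta_M)^2\omega^4+\left(\frac{\alpha\omega\kappa_n^2}{2m_N^2}+\frac{\gamma_\pi\omega^3}{1+4\omega^2/m_\pi^2}\right)^2.\nonumber
\end{align}
Here $\omega=95$ MeV is the center-of-mass energy of the photon, $\kappa_n=-1.913$, $\alpha_E-\beta_M=8.1\times10^{-4}$ fm$^3$ \cite{PDG}, and the pole term has $\gamma_\pi=46\times10^{-4}$ fm$^4$.

\begin{table}[t]
\caption{Vector signal $s$ and backgrounds $b_C$ and $b_{\rm BH}$ in nb/sr. The signal is per unit $\varepsilon_n^2$ for the neutron and per unit $\varepsilon_V^2$ for carbon. The elastic signal is the lower bound \eqref{eq:elastic}. The $2^+$ values of $s$ and $b_C$ share a 30\% normalization error. The last column is in nb/sr.}
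\begin{ruledtabular}
\begin{tabular}{lcccccc}
Channel & $\theta$ & $s$ & $b_C$ & $b_{\rm BH}$ & $s/b$ & $s^2/b$\\
\hline
free $n$ & $180^\circ$ & 0.88 & 2.4 & -- & 0.36 & 0.32\\
${}^{12}$C$(0^+)$ & $180^\circ$ & 2400 & 2400 & $9.4\times10^4$ & 0.025 & 60\\
 & $135^\circ$ & 2120 & 2120 & $2.8\times10^5$ & 0.008 & 16\\
${}^{12}$C$(2^+)$ & $180^\circ$ & 339 & 339 & 8.0 & 0.98 & 331\\
 & $135^\circ$ & 337 & 337 & 11.4 & 0.97 & 326\\
 & $90^\circ$ & 335 & 335 & 19.9 & 0.94 & 316
\end{tabular}
\end{ruledtabular}
\label{tab}
\end{table}

Table~\ref{tab} collects the results. For an integrated luminosity $L$, the squared significance per solid angle is $L(\varepsilon_V^2\mathcal B)^2s^2/\xi b$, so the figure of merit is $s^2/b$. For a protophobic vector, $|\varepsilon_V|=|\varepsilon_n|$, the Raman channel exceeds the free neutron by a factor of about 1000. This corresponds to a factor of 5.7 in the coupling. The signal-to-background ratio also improves, by a factor of 2.7. The elastic channel has a poorer ratio, but at $180^\circ$ it still gains about 190 in luminosity, using only $\sigma_{\rm abs}$ and no tag.

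These gains refer to the couplings of Refs.~\cite{MV1,MV2} and to equal luminosity. A boson coupled to quarks also has a Pauli coupling \cite{ZM}, with $\kappa_2=1.79\,\varepsilon_n$ in the protophobic case. This raises $s_n^2/b_n$ by a factor of 13 and leaves Eq.~\eqref{eq:H} unchanged, so the Raman gain becomes about 80. If the target thickness is limited by multiple scattering, carbon also offers about 18 times fewer nuclei per radiation length than deuterium.

One higher-order background needs attention: elastic Bethe-Heitler production with a radiated photon that imitates the tag. In the soft-photon approximation, the probability of radiating into a window $\delta E$ around $E_f$ is $(2\alpha/\pi)(\ell-1)\,\delta E/E_f$. For a germanium detector with $\delta E=20$ keV this is $1.3\times10^{-4}$. It adds about 12 nb/sr to $b$ at $180^\circ$ and 35 nb/sr at $135^\circ$, and more at smaller angles. We therefore select $\theta\ge135^\circ$.

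This is only an estimate, since a 4.44 MeV photon is not soft here, and it is not included in Table~\ref{tab}. A value ten times larger would at most about double $b$ in this cone, and weaken the coupling reach by 20\%. This background is smooth in the tag energy and can be measured in sidebands.

Integrated over the cone, $s$ and $b$ give 622 nb and 640 nb. The scalar signal \eqref{eq:scalar} gives 42 nb per unit $g_V^2/e^2$. The $2\sigma$ statistical reach is then
\begin{align}
|\varepsilon_p-\varepsilon_n|\sqrt{\mathcal B}&=1.6\times10^{-3}\left(10\ \text{pb}^{-1}/L\right)^{1/4},\\
|g_p-g_n|\sqrt{\mathcal B}&=1.8\times10^{-3}\left(10\ \text{pb}^{-1}/L\right)^{1/4},
\end{align}
where $L$ is the photon-nucleus luminosity multiplied by the pair and tag efficiencies. Neutron-lead scattering allows $|\varepsilon_n|\lesssim2.5\times10^{-2}$ \cite{Feng} and $|g_n|\lesssim6\times10^{-3}$ \cite{MV2} at this mass. For bosons coupled mainly to neutrons, our reach passes both limits. The deuteron projections, made with $7.2\times10^5$ pb$^{-1}$ before acceptance, stay within the region already excluded \cite{MV2}.

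The ATOMKI ${}^{12}$C anomaly is a dipole transition and measures the same combination of couplings \cite{C,BT},
\begin{equation}
\frac{\Gamma_X}{\Gamma_\gamma}=v_0\,\frac{3-v_0^2}{2}\,\varepsilon_V^2\mathcal B=3.6(3)\times10^{-6}.
\end{equation}
Here $v_0=0.156$ is the $X$ velocity in the 17.23 MeV transition. This gives $\varepsilon_V^2\mathcal B=1.55\times10^{-5}$, or $(1.3\text{--}2.1)\times10^{-5}$ when $m_X$ is varied by 0.1 MeV.

For the central value the signal-to-background ratio is 1.7, almost independent of $\sigma_{90}$. With 10 pb$^{-1}$ we expect 96 signal events over 58 background events. A free neutron would give 0.25 over 0.4 in the same solid angle. The ${}^8$Be couplings of Ref.~\cite{MV1}, $|\varepsilon_n|\ge1.1\times10^{-2}$ and $|\varepsilon_p|\le1.2\times10^{-3}$, give a ratio of at least 10.

The method has limits. It does not improve the pseudoscalar and axial-vector searches, for which the deuteron remains useful. The Raman channel has no dipole signal if the proton and neutron couplings are equal. At 23.5 MeV it covers masses below 19 MeV, and heavier bosons require scattering data at higher energies. It also needs a real-photon beam and a spectrometer for leptons of 5--14 MeV at large opening angles. We have not studied instrumental backgrounds or the acceptance of a specific detector.

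In summary, we have related the photoproduction of a light vector or scalar boson on ${}^{12}$C to measured photon scattering, and derived the leading QED backgrounds in closed form. Tagging the $2^+$ state reduces the Bethe-Heitler process by four orders of magnitude at backward angles while keeping the large rate of the giant resonance. For a vector X17, the luminosity needed is about three orders of magnitude below that for neutron tagging with the same couplings. The reaction covers the two cases in which deuteron photodisintegration is not competitive, and it tests the vector interpretation of the ${}^{12}$C anomaly with no adjustable coupling.

\end{document}
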